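\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{range}

\begin{document}
\title{Tight and locally minimal spaces of finite cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a uniformly convex Banach space with an unconditional basis which is tight by support and block finitely representable in each of its block subspaces. This solves two problems of Ferenczi and Rosendal. The space can be chosen of cotype 2, or of type 2. A variant of the construction gives a uniformly convex hereditarily indecomposable space which is tight and locally minimal.
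\end{abstract}
\maketitle

\section*{Introduction}

The classification program of W.T. Gowers \cite{G2} seeks a list of hereditary classes of Banach spaces such that every space has a subspace in one of them. (Subspaces are closed and infinite dimensional unless stated otherwise.) Several of the classes are distinguished by how well a space is reproduced inside its own subspaces.
\begin{itemize}
\item A space is \emph{minimal} if it embeds into all its subspaces.
\item It is \emph{locally minimal} if, for some constant $C$, each of its finite dimensional subspaces $C$-embeds into each of its subspaces.
\item A basis $(e_n)$ is \emph{locally block minimal} if, for some $C$ and all $d$, every block subspace contains a block sequence $C$-equivalent to $(e_1,\dots,e_d)$.
\end{itemize}

V. Ferenczi and C. Rosendal \cite{FR} identified the obstruction to minimality. A basis $(e_n)$, and the space it spans, is \emph{tight} if for every subspace $U$ there are finite sets $I_1<I_2<\dots$ such that $U$ does not embed into $[e_n:n\notin\bigcup_{k\in A}I_k]$ for any infinite $A\subset\N$. It is \emph{tight by support} if, for a block subspace $U=[u_k]$, one can always take $I_k=\supp u_k$. Their third dichotomy says that every space has a minimal subspace or a tight one.

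Tightness excludes minimal subspaces, but it does not exclude local minimality. For instance, the dual of Gowers' space with an unconditional basis \cite{G1} is both tight and locally minimal \cite{FR2}. However, as is pointed out in \cite{FR2}, the examples found there are locally minimal for a trivial reason. All their subspaces contain the spaces $\ell_\infty^n$ uniformly, and hence uniform copies of every finite dimensional space. Ferenczi and Rosendal posed the following problems, which to our knowledge have remained open (we use the numbering of the arXiv versions).
\begin{itemize}
\item Find a tight and locally minimal space of finite cotype (\cite[Problem 9.1(3)]{FR}, \cite[Problem 5.1]{FR2}).
\item Is there an unconditional basis which is tight and locally block minimal (\cite[Problem 9.1(2)]{FR})?
\end{itemize}
We solve both with one space.

\begin{main}\label{A}
Let $1<p<q<\infty$. There is a real Banach space $\X_{p,q}$ with a normalized $1$-unconditional basis $(e_n)$, which is $p$-convex and $q$-concave with constants one and has the following properties.
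\begin{enumerate}
\item For all $d\in\N$ and $\e>0$, every block subspace contains a block sequence $(1+\e)$-equivalent to $(e_1,\dots,e_d)$.
\item Let $(y_s)_{s\le d}$ be any normalized $1$-unconditional basis which is $p$-convex and $q$-concave with constants one. For all $\e>0$ and all block subspaces $U_1,\dots,U_d$ there are disjointly supported $x_s\in U_s$ such that $(x_s)$ is $(1+\e)$-equivalent to $(y_s)$.
\item The basis $(e_n)$ is tight by support.
\end{enumerate}
\end{main}

A lattice with these convexity and concavity constants is uniformly convex, of type $\min\{p,2\}$ and of cotype $\max\{q,2\}$ \cite[Section 1.f]{LT}. So the example can have cotype 2 and any given type below 2, or type 2 and any given cotype above 2. By Kwapie\'n's theorem, no tight space has both type 2 and cotype 2. Property (2), applied to $\ell_p^d$ and $\ell_q^d$, shows that $\X_{p,q}$ is also uniformly inhomogeneous, as requested in \cite[Problem 5.1]{FR2}. It therefore belongs to class (3b) of the list in \cite{FR,FR2}.

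The first problem also has a solution among the hereditarily indecomposable (HI) spaces, those in which no subspace is a topological direct sum of two further subspaces.

\begin{main}\label{B}
There is a complex uniformly convex space with a basis which satisfies {\rm(1)} of Theorem~\ref{A} and contains no unconditional basic sequence. It has a subspace which is HI, tight and locally minimal.
\end{main}

Our construction combines several known ideas. The norm is of the kind introduced by Schlumprecht \cite{S} and by Gowers and Maurey \cite{GM}, with the coding of Maurey and Rosenthal \cite{MR}. The use of this coding to separate disjointly supported sequences is due to Gowers \cite{G1}. Odell and Schlumprecht \cite{OS1,OS2} built norms which reproduce prescribed finite bases in every block subspace. Their spaces contain the $\ell_\infty^n$ uniformly. Casazza, Kalton, Kutzarova and Masty{\l}o \cite{CKKM} obtained uniformly convex minimal spaces by interpolating Schlumprecht's space with $\ell_t$. Ferenczi \cite{F} obtained a uniformly convex HI space by interpolating a family of Gowers--Maurey spaces.

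Without $\ell_\infty^n$, we have to reproduce the finite sections of the space itself, including the effect of the coding that makes it tight. For this we define an auxiliary space $Z$ whose special functionals take their coefficients from a dense list of finite dimensional dual balls. The list is fixed in advance, and by density it approximates the sections of $Z$. The main estimate shows that the remaining functionals do not disturb the resulting copies of these sections. The copies come with matching functionals, so they survive interpolation.

Section 1 defines $Z$ and Section 2 contains all the estimates in it. In Section 3 we pass to $\X_{p,q}$. Its local minimality and its tightness are proved in Sections 4 and 5. Section 6 is devoted to Theorem~\ref{B}.

\section{The norming set $K$}

In this section and the next the scalar field $\mathbb K$ is $\R$ or $\C$. Elements of $c_{00}$ act on each other by $f(x)=\sum f_nx_n$. Products, moduli and powers of vectors are taken coordinatewise. We write $\ran x$ for the smallest interval containing $\supp x$, and $Ex$ for the restriction of $x$ to a set $E$. For nonzero vectors, $x<y$ means $\max\supp x<\min\supp y$.

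A norm on $\mathbb K^d$ is \emph{admissible} if the unit vectors have norm one and the restrictions to intervals are contractions. Such a norm lies between $\|\cdot\|_\infty$ and $\|\cdot\|_1$, and so does its dual. A \emph{lattice norm} is an admissible norm for which $|a|\le|b|$ implies $\|a\|\le\|b\|$.

Put
\[
m_1=8,\qquad n_j=j!\,m_j^{m_j},\qquad m_{j+1}=n_j^2 .
\]
The construction depends on the following data, which will be specified in Sections 3 and 6.
\begin{itemize}
\item A countable set $Q$ and a map $\pi:Q\to c_{00}$.
\item A set $\mathcal M$ of multipliers. It is either the unit ball of $\ell_\infty$ (the \emph{unconditional case}) or the set of indicators of intervals of $\N$, including $\N$ itself (the \emph{conditional case}).
\item For each odd $j$, an integer $d_j\le j$ and an admissible norm $F_j$ on $\mathbb K^{d_j}$. In the unconditional case $F_j$ is a lattice norm.
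\item For each odd $j$, a map $\kappa_j:[1,n_j]\to[1,d_j]$ whose fibres all have $n_j/d_j$ elements. It is either \emph{consecutive}, that is nondecreasing, or \emph{periodic}, that is $\kappa_j(i)\equiv i \pmod{d_j}$.
\end{itemize}

Consider the tuples $(j,h_1,t_1,\dots,h_k,t_k)$ with $k\ge0$, $h_i\in Q$ and $j,t_i\in\N$. Fix an injection $\sigma$ from this countable set into the even integers, whose value at each tuple exceeds $j$ and all the $t_i$.

For odd $j$, a \emph{$j$-coded sequence} is a sequence $(h_i,t_i)_{i\le n_j}$ with $0=t_0<t_1<\dots<t_{n_j}$ such that $g_i=\pi(h_i)$ is supported in $(t_{i-1},t_i]$. We associate with it the distinct even numbers
\[
l_i=\sigma(j,h_1,t_1,\dots,h_{i-1},t_{i-1})>\max\{j,t_{i-1}\}.
\]

Let $K$ be the smallest subset of $c_{00}$ with the following properties.

$\alpha)$ It is absolutely convex, contains the unit vectors, and is stable under multiplication by elements of $\mathcal M$.

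$\beta)$ For even $j$ it contains $m_j^{-1}(f_1+\dots+f_k)$ whenever $0\le k\le n_j$ and $f_1<\dots<f_k$ belong to $K$. Such a functional is said to have \emph{level} $j$.

$\gamma)$ For odd $j$, call a $j$-coded sequence \emph{special} if each $g_i$ has level $l_i$. For every special sequence, $K$ contains the functionals
\[
\frac{\mu}{m_j}\sum_{i=1}^{n_j}b_{\kappa_j(i)}\,g_i,\qquad \mu\in\mathcal M,\quad \|b\|_{F_j}^*\le1 .
\]
These are also said to have level $j$.

Let $Z$ be the completion of $c_{00}$ under $\|x\|_Z=\sup_{f\in K}|f(x)|$, and let $Z_d$ be the restriction of this norm to $\mathbb K^d$. Put
\[
\|x\|_{(N)}=\sup\Big\{\sum_{t=1}^N\|E_tx\|_Z:\ E_1<\dots<E_N\text{ intervals}\Big\}.
\]

\begin{remarks}\label{rem}
(i) All coordinates of elements of $K$ have modulus at most one. Hence $Z_d$ is admissible, and in the unconditional case it is a lattice norm.

(ii) A functional may have several levels. Multiplication by an element of $\mathcal M$, or by a scalar of modulus at most one, preserves each of them. Thus $K$ is the absolutely convex hull of the unit vectors and the functionals having a level, and
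\begin{equation}\label{implicit}
\|x\|_Z=\max\big\{\|x\|_\infty,\ \sup\{|f(x)|: f\text{ has a level}\}\big\}.
\end{equation}

(iii) If $f$ has level $l$, then
\begin{equation}\label{upper}
|f(x)|\le \|x\|_{(n_l)}/m_l\le\|x\|_1/m_l .
\end{equation}
For even $l$, rule $\beta)$ gives
\begin{equation}\label{lower}
\|x\|_{(n_l)}\le m_l\|x\|_Z .
\end{equation}

(iv) The closure of the convex set $K\cap\mathbb K^d$ is the dual unit ball of $Z_d$. In particular, $K$ contains every finitely supported functional of norm less than one.
\end{remarks}

\section{Basic estimates}

\subsection{Averages, exact vectors and dependent sequences}
We begin with James' blocking argument, in a form that will apply to both interpolated spaces.

\begin{lemma}\label{james}
Let $\|\cdot\|$ be a norm on $c_{00}$ and let $\alpha>0$. Suppose that $\|v_1+\dots+v_k\|\ge k^\alpha/m_l$ whenever $l$ is even, $k\le n_l$ and $v_1<\dots<v_k$ are normalized. Then for all $N$ and $0<\e<1$, the span of any block sequence contains $v_1<\dots<v_N$ of norm at most one with $\|\sum v_i\|>(1-\e)N^\alpha$.
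\end{lemma}

\begin{proof}
Otherwise $\|\sum_{i\le N}v_i\|\le(1-\e)N^\alpha\max\|v_i\|$ for all successive vectors in that span. Take an even $l$ with $m_l\ge N$ and put $k=N^{m_l}\le n_l$. Iterating the inequality on $k$ successive normalized vectors gives $1/m_l\le(1-\e)^{m_l}$. This is false for large $l$.
\end{proof}

If $v_1<\dots<v_N$ and $\|v_i\|_Z\le1$, then
\begin{equation}\label{average}
\Big\|\frac{v_1+\dots+v_N}N\Big\|_{(N)}\le2 .
\end{equation}
Indeed, for intervals $E_1<\dots<E_N$ there are fewer than $2N$ pairs $(t,i)$ with $E_tv_i\ne0$.

\begin{definition}
Let $j\ge2$ and $C\ge1$. A sequence $z_1<\dots<z_{n_j}$ is a \emph{$(C,j)$-rapidly increasing sequence} (RIS) if there are integers $j<j_1<\dots<j_{n_j}$ such that, for every $k$,
\[
\|z_k\|_{(n_{j_k-1})}\le C\qquad\text{and}\qquad\sum_{i<k}\|z_i\|_1\le m_{j_k}.
\]
\end{definition}

\begin{definition}
Let $l$ be even. A nonzero $z\in c_{00}$ is \emph{$l$-exact} if $\|z\|_{(n_{l-1})}\le4$ and $|f(z)|\le4/m_l$ for every $f$ of level greater than $l$.
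\end{definition}

By \eqref{upper}, an $l$-exact vector satisfies
\begin{equation}\label{orth}
|f(z)|\le 4/m_{\min\{l,l'\}}\qquad\text{whenever $f$ has level $l'\ne l$.}
\end{equation}

\begin{definition}
Let $j\ge3$ be odd. A sequence $(z_i)_{i\le n_j}$ is \emph{dependent} on a $j$-coded sequence $(h_i,t_i)$ if each $z_i$ is $l_i$-exact, is supported in $(t_{i-1},t_i]$, and $t_i\ge l_i+\sum_{k\le i}\|z_k\|_1$.
\end{definition}

A dependent sequence is a $(4,j)$-RIS with $j_i=l_i$, because $m_{l_{i+1}}\ge l_{i+1}>t_i$.

\subsection{The estimates}

\begin{lemma}\label{high}
If $(z_k)$ is a $(C,j)$-RIS and $f$ has level $l>j$, then $\sum_k|f(z_k)|\le3C$.
\end{lemma}

\begin{proof}
By \eqref{upper}, the indices with $j_k>l$ contribute at most $Cn_j/m_l\le C$. If other indices exist, let $k$ be the largest of them. Then $|f(z_k)|\le C$ and $\sum_{i<k}|f(z_i)|\le m_{j_k}/m_l\le1$.
\end{proof}

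The next proposition reduces the estimation of a combination of a $(C,j)$-RIS to the functionals of level $j$. Condition (b) involves only even levels. This matters, since $Z$ is known to satisfy \eqref{lower} only for these.

\begin{proposition}\label{compare}
Let $(z_k)$ be a $(C,j)$-RIS, let $|a_k|\le1$, and let $d\le\min\supp z_1$ be a positive integer. For intervals $I\subset[1,n_j]$ put $z(I)=\sum_{k\in I}a_kz_k$. Let $\rho$ be a nonnegative function on these intervals. Assume that for every $I$ and all subintervals $I_1<\dots<I_N$ of $I$:
\begin{itemize}
\item[(a)] $|f(z(I))|\le\rho(I)+1$ for every $f$ of level $j$;
\item[(b)] $\sum_t\rho(I_t)\le m_l\,\rho(I)$ if $l$ is even and $N\le n_l$;
\item[(c)] $\sum_t\rho(I_t)\le d\,\rho(I)$.
\end{itemize}
Then $\|z(I)\|_Z\le\rho(I)+2Cn_j/m_j^2$ for every $I$.
\end{proposition}

\begin{proof}
Let $\delta(I)=\max\{\|z(I)\|_Z-\rho(I),0\}$. Let $S(I)$ be the maximum of $\sum_t\delta(I_t)$ over all families of at most $n_{j-1}$ successive subintervals of $I$. We claim that every $f$ having a level $l$ satisfies
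\begin{equation}\label{claim}
|f(z(I))|\le\rho(I)+\tfrac12S(I)+Cm_j .
\end{equation}
For $l>j$ this follows from Lemma~\ref{high}, and for $l=j$ from (a).

Let $l<j$ be even and write $f=m_l^{-1}\sum_tf_t$ as in $\beta)$. The nonempty sets among
\[
I_t=\{k\in I:\supp z_k\subset\ran f_t\}
\]
are successive intervals. If $k\in I$ belongs to none of them and $f(z_k)\ne0$, then $\ran z_k$ contains an endpoint of some $\ran f_t$. There are at most $2n_l$ such indices. Hence
\begin{equation}\label{even}
|f(z(I))|\le\frac1{m_l}\Big(\sum_t\rho(I_t)+S(I)\Big)+2Cn_{j-1},
\end{equation}
and (b) gives \eqref{claim}.

Let $l<j$ be odd. By $\gamma)$ we have $f=m_l^{-1}\sum_{i\le n_l}f_i$, where $f_i$ is supported in $(t_{i-1},t_i]$ and has even level $l_i>t_{i-1}$, and the $l_i$ are distinct. We may assume that $f_i(z(I))\neq0$ for some $i$. Let $i_0$ be the first such index. Then $t_{i_0}\ge d$, so $l_i>d$ for all $i>i_0$. We estimate the terms $|f_i(z(I))|$, $i\ge i_0$, as follows.
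\begin{itemize}
\item For $i=i_0$, and for the at most one index with $l_i=j$, we use the bound $\|z(I)\|_Z\le\rho(I)+S(I)$.
\item If $i>i_0$ and $l_i>j$, Lemma~\ref{high} gives the bound $3C$.
\item If $i>i_0$ and $l_i<j$, then \eqref{even} and (c) give the bound
\[
m_{l_i}^{-1}\big(d\rho(I)+S(I)\big)+2Cn_{j-1}.
\]
\end{itemize}
Since $\sum_{k>d}m_k^{-1}\le1/d$ and $n_ln_{j-1}\le m_j$, the sum of all these terms is at most $3\rho(I)+3S(I)+2Cm_j$. Dividing by $m_l\ge8$ proves \eqref{claim}.

We also have $\|z(I)\|_\infty\le C$, so \eqref{implicit} and \eqref{claim} yield $\delta(I)\le\frac12S(I)+Cm_j$. Starting from $\delta(I)\le C|I|$, induction on $k$ gives
\[
\delta(I)\le2^{-k}C|I|+Cm_jn_{j-1}^k\qquad(k\ge0).
\]
For $k=m_j$ the second term is $Cm_j^{1+m_j/2}$, and both terms are at most $Cn_j/m_j^2$.
\end{proof}

\begin{lemma}\label{exact}
If $l$ is even and $(z_k)$ is a $(2,l)$-RIS, then $z=\frac{m_l}{n_l}\sum_kz_k$ is $l$-exact.
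\end{lemma}

\begin{proof}
A functional of level greater than $l$ has modulus at most $6m_l/n_l\le4/m_l$ at $z$, by Lemma~\ref{high}. A functional of level $l$ has modulus at most $2/m_l$ at each $z_k$. So Proposition~\ref{compare} applies with $d=1$ and $\rho(I)=2|I|/m_l$, and gives
\[
\Big\|\sum_{k\in I}z_k\Big\|_Z\le\frac{2|I|}{m_l}+\frac{4n_l}{m_l^2}.
\]
An interval of $\N$ cuts at most two of the vectors $z_k$. Thus for $N=n_{l-1}$,
\[
\|z\|_{(N)}\le\frac{m_l}{n_l}\Big(\frac{2n_l}{m_l}+\frac{4Nn_l}{m_l^2}+4N\Big)\le4. \qedhere
\]
\end{proof}

\begin{proposition}\label{dep}
Let $(z_i)$ be dependent on a $j$-coded sequence $(h_i,t_i)$. Write $g_i=\pi(h_i)$, $d=d_j$ and $\kappa=\kappa_j$, and suppose that $d\le\min\supp z_1$. In the unconditional case assume that $z_i,g_i\ge0$ and $g_i(z_i)\le1$ for all $i$. In the conditional case assume that $\sum_i|1-g_i(z_i)|\le1$. Put
\[
z^{(s)}=\frac{dm_j}{n_j}\sum_{\kappa(i)=s}z_i\qquad(s\le d).
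\]
\begin{itemize}
\item[(i)] Let $F$ be an admissible norm on $\mathbb K^d$, a lattice norm in the unconditional case, with $\|\cdot\|_{F_j}\le\lambda\|\cdot\|_F$. Suppose that $\kappa$ is periodic, or that $\kappa$ is consecutive and $F=Z_d$. Then
\[
\Big\|\sum_sc_sz^{(s)}\Big\|_Z\le\Big(\lambda+\frac{8d}{m_j}\Big)\|c\|_F\qquad(c\in\mathbb K^d).
\]
\item[(ii)] In the unconditional case, if $d=1$ and all $g_i(z_i)=0$, then $\|z^{(1)}\|_Z\le8/m_j$.
\item[(iii)] In the conditional case, if $d=1$, then $\|\frac{m_j}{n_j}\sum_i(-1)^iz_i\|_Z\le8/m_j$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $|a_i|\le1$, with $a_i\ge0$ in the unconditional case, and define $z(I)$ as before. Let $f$ have level $j$. It is built from some $\mu$, $b$ and a special sequence $(h_i',t_i')$, with functionals $g_i'$ and levels $l_i'$. Let $i_0$ be the first index at which the two coded sequences differ, or $n_j+1$ if they coincide.

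Since $\sigma$ is injective, for $i\ge i_0$ the equality $l_i'=l_k$ holds only when $i=k=i_0$. For this pair $|(\mu g_i')(z_k)|\le4$. For all other pairs with $i\ge i_0$, \eqref{orth} gives the bound $4/m_{j+1}=4/n_j^2$. For $i<i_0$, the functional $g_i'=g_i$ meets only $z_i$. Therefore
\begin{equation}\label{tree}
m_j|f(z(I))|\le\Big|\sum_{i\in I,\ i<i_0}b_{\kappa(i)}a_i\,(\mu g_i)(z_i)\Big|+8 .
\end{equation}
Under the assumptions of (ii) the sum vanishes, and Proposition~\ref{compare} with $\rho=0$ proves (ii).

We next deduce that, for some $b$ with $\|b\|_{F_j}^*\le1$ and some possibly empty interval $J\subset I$,
\begin{equation}\label{tree2}
m_j|f(z(I))|\le\Big|\sum_{i\in J}b_{\kappa(i)}a_i\Big|+17 .
\end{equation}
In the unconditional case, replace $b$ by $|b|$ and take $J=I$. In the conditional case, $\mu$ is the indicator of an interval, which cuts at most two of the intervals $(t_{i-1},t_i]$. The corresponding terms in \eqref{tree} are at most 4 each. The indices for which $(t_{i-1},t_i]$ is contained in that interval form $J$, and replacing $g_i(z_i)$ by 1 for them costs at most 1. This proves \eqref{tree2}. Taking $a_i=(-1)^i$ and $\rho=0$ in Proposition~\ref{compare}, we obtain (iii).

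For (i) we may assume that $\|c\|_\infty=1$, and that $c\ge0$ in the unconditional case. Let $a_i=c_{\kappa(i)}$, $P_s=\kappa^{-1}(s)$ and
\[
v(I)=\sum_{s\le d}c_s\,|I\cap P_s|\,e_s .
\]
The sum in \eqref{tree2} is $b(v(J))$, so its modulus is at most $\|v(J)\|_{F_j}$.

If $\kappa$ is periodic, then $\|v(J)-\frac{|J|}dc\|_1\le d$. As $d+17\le m_j$, the additive function $\rho(I)=\lambda|I|\,\|c\|_F/(dm_j)$ satisfies (a), (b) and (c).

If $\kappa$ is consecutive and $F=Z_d$, put $\rho(I)=\lambda\|v(I)\|_Z/m_j$. For each $s$ with $I\cap P_s\ne\emptyset$, choose a point $\xi_s$ of $I\cap P_s$ uniformly at random. For an interval $J\subset I$ let $A_J=\{s:\xi_s\in J\}$. Then
\[
v(J)=\mathbb E\,A_Jv(I).
\]
The points $\xi_s$ increase with $s$. So $A_J$ is an interval, and successive intervals $J$ give successive or empty intervals $A_J$. By convexity $\|v(J)\|_Z\le\|v(I)\|_Z$, which together with \eqref{tree2} gives (a). For subintervals as in (b), \eqref{lower} gives
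\[
\sum_t\|v(I_t)\|_Z\le\mathbb E\sum_t\|A_{I_t}v(I)\|_Z\le m_l\|v(I)\|_Z .
\]
Finally, (c) follows from $\sum_t\|v(I_t)\|_Z\le\|v(I)\|_1\le d\|v(I)\|_Z$.

In both cases $\rho([1,n_j])=\lambda n_j\|c\|_F/(dm_j)$. Proposition~\ref{compare}, with $C=4$, gives $\|\sum c_sz^{(s)}\|_Z\le\lambda\|c\|_F+8d/m_j$. Since $\|c\|_F\ge1$, this proves (i).
\end{proof}

\section{The space $\X_{p,q}$}

In Sections 3--5 the scalars are real and we work in the unconditional case. Let $Q$ be the set of vectors in $c_{00}$ with rational coordinates, and let $\pi$ be the inclusion. The lattice norms on $\R^d$ form a compact metric space. So we can choose $(d_j,F_j,\kappa_j)$ with the following property. For every lattice norm $F$ on any $\R^d$ and every $\lambda>1$, there are infinitely many odd $j$ with $\kappa_j$ periodic, and infinitely many with $\kappa_j$ consecutive, such that
\begin{equation}\label{dense}
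d_j=d\qquad\text{and}\qquad\lambda^{-1}\|\cdot\|_F\le\|\cdot\|_{F_j}\le\lambda\|\cdot\|_F .
\end{equation}

Put $r=q/p$ and $\theta=1-1/r$. With a lattice norm $F$ on $\R^d$ we associate the lattice norm
\[
\|x\|_{\widehat F}=\sup\{b^\theta(|x|):\ b\ge0,\ \|b\|_F^*\le1\}.
\]
This is the Calder\'on product $F^\theta\ell_1^{1-\theta}$ \cite{C}. The next lemma is classical, its last part being a case of Pisier's extrapolation theorem \cite{P}. We include the short proof.

\begin{lemma}\label{factor}
\begin{itemize}
\item[(i)] $\|z^\theta w^{1-\theta}\|_{\widehat F}\le\|z\|_F^\theta\|w\|_1^{1-\theta}$ for all $z,w\ge0$.
\item[(ii)] If $x\ge0$ and $\|x\|_{\widehat F}\le1$, then $x=z^\theta w^{1-\theta}$ for some $z,w\ge0$ having the same support as $x$, with $\|z\|_F\le1$ and $\|w\|_1\le1$.
\item[(iii)] The norms $\widehat F$ are exactly the lattice norms which are $r$-concave with constant one.
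\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is H\"older's inequality.

In (ii) we may assume that $\|x\|_{\widehat F}=1$. Let $b$ attain the supremum. Then $b_s>0$ for $s\in\supp x$, since otherwise $(1-\tau)b+\tau e_s$ would give the value $(1-\tau)^\theta+x_s\tau^\theta>1$ for small $\tau>0$. On $\supp x$ put $z=xb^{\theta-1}$ and $w=xb^\theta$. Then $x=z^\theta w^{1-\theta}$ and $\|w\|_1=1$. Differentiating along the segment from $b$ to any $b'\ge0$ in the dual ball, we get $b'(z)\le b(z)=1$. Thus $\|z\|_F\le1$.

For (iii), suppose that $x=(\sum|x_i|^r)^{1/r}$ has norm one, and factor it as in (ii). On $\supp x$ we have $|x_i|=z^\theta(w|x_i|^r/x^r)^{1-\theta}$. So (i) gives $\sum\|x_i\|_{\widehat F}^r\le\|w\|_1\le1$. Conversely, if $L$ is $r$-concave with constant one, its dual is $1/\theta$-convex with constant one \cite[1.d.4]{LT}. Hence $b\mapsto(\||b|^\theta\|_L^*)^{1/\theta}$ is a lattice norm. Its dual norm $F$ satisfies $\widehat F=L$.
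\end{proof}

Define $Y$ and $\X_{p,q}$ as the completions of $c_{00}$ under the norms
\[
\|x\|_Y=\sup\{f^\theta(|x|):f\in K,\ f\ge0\},\qquad \|x\|_{\X_{p,q}}=\big\||x|^p\big\|_Y^{1/p}.
\]
By Remarks~\ref{rem}(iv), the norm of $Y$ on $\R^d$ is $\widehat{Z_d}$. So $Y$ is $r$-concave with constant one. Its $p$-convexification $\X_{p,q}$ is then $p$-convex and $q$-concave with constants one. For disjointly supported vectors $x_s$ we have
\begin{equation}\label{convexify}
\Big\|\sum a_sx_s\Big\|_{\X_{p,q}}^p=\Big\|\sum|a_s|^p|x_s|^p\Big\|_Y .
\end{equation}
This identity lets us work in $Y$.

An \emph{$l$-exact factorization} of a vector $x\ge0$ is a representation $x=z^\theta w^{1-\theta}$ in which $z,w\ge0$ have the same support as $x$, the vector $z$ is $l$-exact, and $\|w\|_1\le1$.

\begin{lemma}\label{pair}
Let $(u_n)$ and $(u_n')$ be block sequences of nonnegative vectors such that the linear map $T:u_n\mapsto u_n'$ is a contraction for the norm of $Y$. Let $l$ be even, $M\in\N$ and $0<\e<1$. There are $x\ge0$ in the span of $(u_n)$ and a nonnegative $g\in Q$ of level $l$ such that:
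\begin{itemize}
\item $x$ and $Tx$ are supported after $M$, and $\supp g\subset\supp x$;
\item there are $l$-exact factorizations $x=z^\theta w^{1-\theta}$ and $Tx=(z')^\theta(w')^{1-\theta}$;
\item $g(z)\le1$ and $g^\theta(x)\ge1-\e$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $N^{-1}(v_1+\dots+v_N)$ an $N$-average if $v_1<\dots<v_N$ are nonnegative and $\|v_i\|_Y\le1$. Factor each $v_i$ by Lemma~\ref{factor}(ii), and average the first factors and the second factors. As the supports are disjoint, this writes the $N$-average as $z^\theta w^{1-\theta}$, where by \eqref{average}
\[
\|z\|_Z\le1,\qquad\|z\|_{(N)}\le2,\qquad\|w\|_1\le1 .
\]

By $\beta)$, for even $k$ and at most $n_k$ successive vectors $v_i$ we have $\|\sum v_i\|_Y\ge m_k^{-\theta}\sum\|v_i\|_Y$. So Lemma~\ref{james} applies with $\alpha=1$. After replacing vectors by their moduli, it gives $N$-averages of norm greater than $1-\e$ formed from vectors in the span of any tail of $(u_n)$. Their images under $T$ are again $N$-averages.

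Choose recursively integers $l<j_1<\dots<j_{n_l}$ and such $n_{j_k}$-averages $x_1<\dots<x_{n_l}$. We require that $x_1$ and $Tx_1$ be supported after $M$ and that $m_{j_{k+1}}\ge\max\supp(x_k+Tx_k)$. Factor $x_k=z_k^\theta w_k^{1-\theta}$ and $Tx_k=(z_k')^\theta(w_k')^{1-\theta}$ as above. The coordinates of $z_k$ and $z_k'$ are at most one, so $(z_k)$ and $(z_k')$ are $(2,l)$-RIS.

Since $K$ is solid, there are nonnegative $f_k\in K\cap Q$ with $\supp f_k\subset\supp x_k$ and $f_k^\theta(x_k)\ge1-\e$. Put
\[
x=\frac{m_l^\theta}{n_l}\sum_kx_k,\qquad z=\frac{m_l}{n_l}\sum_kz_k,\qquad w=\frac1{n_l}\sum_kw_k,\qquad g=\frac1{m_l}\sum_kf_k,
\]
and define $z',w'$ in the same way. By Lemma~\ref{exact} both factorizations are $l$-exact. Finally, $g(z)=n_l^{-1}\sum f_k(z_k)\le1$ and $g^\theta(x)=n_l^{-1}\sum f_k^\theta(x_k)\ge1-\e$.
\end{proof}

\section{Local minimality}

\begin{proposition}\label{copy}
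Let $F$ be a lattice norm on $\R^d$, let $\eta>0$, and let $V_1,\dots,V_d$ be spans of block sequences of nonnegative vectors. There are disjointly supported nonnegative $x^{(s)}\in V_s$ such that
\[
(1-\eta)\|a\|_{\widehat F}\le\Big\|\sum_sa_sx^{(s)}\Big\|_Y\le(1+\eta)\|a\|_{\widehat F}\qquad(a\in\R^d).
\]
If $F=Z_d$, they can be chosen successive.
\end{proposition}

\begin{proof}
Fix $\lambda>1$, $0<\e<1$ and an odd $j\ge3$ satisfying \eqref{dense}. We take $\kappa=\kappa_j$ consecutive if $F=Z_d$, and periodic otherwise.

We construct a special sequence recursively. Once $(g_k,t_k)_{k<i}$ have been chosen, the number $l_i$ is determined. Apply Lemma~\ref{pair} in $V_{\kappa(i)}$, with $T$ the identity, $l=l_i$ and $M=\max\{t_{i-1},d\}$. This gives $x_i=z_i^\theta w_i^{1-\theta}$ and $g_i$. Then choose
\[
t_i\ge\max\supp x_i+l_i+\sum_{k\le i}\|z_k\|_1 .
\]
The sequence $(g_i,t_i)_{i\le n_j}$ is special, and $(z_i)$ is dependent on it. Define $z^{(s)}$ as in Proposition~\ref{dep}, and put
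\[
x^{(s)}=\frac{dm_j^\theta}{n_j}\sum_{\kappa(i)=s}x_i,\qquad w^{(s)}=\frac d{n_j}\sum_{\kappa(i)=s}w_i .
\]
Then $x^{(s)}=(z^{(s)})^\theta(w^{(s)})^{1-\theta}$ and $\|w^{(s)}\|_1\le1$. The vectors $x^{(s)}$ have disjoint supports, and they are successive if $\kappa$ is consecutive.

It suffices to consider $a\ge0$ with $\|a\|_{\widehat F}=1$. Write $a=c^\theta v^{1-\theta}$ with $\|c\|_F\le1$ and $\|v\|_1\le1$. Then
\[
\sum_sa_sx^{(s)}=\Big(\sum_sc_sz^{(s)}\Big)^\theta\Big(\sum_sv_sw^{(s)}\Big)^{1-\theta}.
\]
By Lemma~\ref{factor}(i) and Proposition~\ref{dep}(i), the norm of this vector in $Y$ is at most $(\lambda+8d/m_j)^\theta$.

For the lower estimate take $b\ge0$ with $\|b\|_F^*\le1$ and $b^\theta(a)=1$. By \eqref{dense} we have $\|b/\lambda\|_{F_j}^*\le1$. So $f=(\lambda m_j)^{-1}\sum_ib_{\kappa(i)}g_i$ belongs to $K$, and
\[
f^\theta\Big(\sum_sa_sx^{(s)}\Big)=\lambda^{-\theta}\sum_sa_sb_s^\theta\,\frac d{n_j}\sum_{\kappa(i)=s}g_i^\theta(x_i)\ge\lambda^{-\theta}(1-\e).
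\]
It remains to take $\lambda$ close to 1, $\e$ small and $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1) and (2)]
With a block subspace $U=[u_n]$ of $\X_{p,q}$ associate the span $V$ of the vectors $|u_n|^p$. Every nonnegative element of $V$ equals $|x|^p$ for some $x\in U$. So (1) follows from \eqref{convexify} and Proposition~\ref{copy} with $F=Z_d$.

If $(y_s)$ is as in (2), then $a\mapsto\|\sum|a_s|^{1/p}y_s\|^p$ is a lattice norm which is $r$-concave with constant one. By Lemma~\ref{factor}(iii) it equals $\widehat F$ for some $F$. Proposition~\ref{copy} and \eqref{convexify} now give (2).
\end{proof}

Every subspace contains almost isometric copies of block subspaces. Hence (1) shows that $\X_{p,q}$ is finitely representable in all its subspaces, and in particular it is locally minimal.

\section{Tightness by support}

\begin{proposition}\label{disjoint}
Two block sequences of $\X_{p,q}$ supported on disjoint subsets of $\N$ are never equivalent.
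\end{proposition}

\begin{proof}
Suppose otherwise. By \eqref{convexify} there are equivalent block sequences $(u_n)$ and $(u_n')$ of nonnegative vectors in $Y$, supported on disjoint sets. After rescaling $(u_n')$, the map $T:u_n\mapsto u_n'$ satisfies $\delta\|x\|_Y\le\|Tx\|_Y\le\|x\|_Y$ for some $\delta>0$.

Take an odd $j\ge3$ with $d_j=1$. Repeat the recursion in the proof of Proposition~\ref{copy}, now applying Lemma~\ref{pair} with this $T$ and with $\e=1/2$. At step $i$ we obtain $x_i$, $g_i$ and an $l_i$-exact factorization $Tx_i=(z_i')^\theta(w_i')^{1-\theta}$. We choose $t_i$ larger than $\max\supp(x_i+Tx_i)+l_i+\sum_{k\le i}\|z_k'\|_1$. Then $(g_i,t_i)$ is special and $(z_i')$ is dependent on it. Moreover $g_i(z_i')=0$, since $\supp g_i\subset\supp x_i$ and $\supp z_i'=\supp Tx_i$.

Let $x=\frac{m_j^\theta}{n_j}\sum x_i$. The functional $m_j^{-1}\sum g_i\in K$ shows that $\|x\|_Y\ge1/2$. On the other hand, Lemma~\ref{factor}(i) and Proposition~\ref{dep}(ii) give
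\[
\|Tx\|_Y\le\Big\|\frac{m_j}{n_j}\sum_iz_i'\Big\|_Z^\theta\,\Big\|\frac1{n_j}\sum_iw_i'\Big\|_1^{1-\theta}\le\Big(\frac8{m_j}\Big)^\theta .
\]
For large $j$ this is less than $\delta/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(3)]
Let $[u_k]$ be a block subspace, let $A\subset\N$ be infinite, and put $D=\bigcup_{k\in A}\supp u_k$. Suppose that $T$ embeds $[u_k]$ into $[e_n:n\notin D]$. The span of any tail of $(u_k)_{k\in A}$ contains a unit vector whose image vanishes on a prescribed finite set. A gliding hump argument therefore gives a normalized block sequence $(x_n)$ of $(u_k)_{k\in A}$ such that $(Tx_n)$ is equivalent to a block sequence supported outside $D$. This contradicts Proposition~\ref{disjoint}. Since every subspace contains a copy of a block subspace, the basis is tight, and it is tight by support.
\end{proof}

\section{A hereditarily indecomposable example}

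The scalars are now complex and we work in the conditional case. Following Ferenczi \cite{F}, we replace the Calder\'on product by interpolation of a family of norms. Integrals are taken with respect to the normalized Lebesgue measure on the unit circle $\mathbb T$. We use the following result.

\begin{theorem}[\cite{CCRSW1,CCRSW2}]\label{interp}
Let $(\|\cdot\|_\omega)_{\omega\in\mathbb T}$ be a measurable family of norms on $\C^n$, uniformly equivalent to the Euclidean norm. Then
\[
\|x\|=\inf\big\{\operatorname*{ess\,sup}_\omega\|\Phi(\omega)\|_\omega:\ \Phi\in H^\infty(\C^n),\ \Phi(0)=x\big\}
\]
is a norm, and the infimum is attained. The dual norm is obtained in the same way from the dual norms $\|\cdot\|_\omega^*$. For every $\Phi\in H^\infty(\C^n)$,
\begin{equation}\label{jensen}
\|\Phi(0)\|\le\exp\int\log\|\Phi(\omega)\|_\omega\le\int\|\Phi(\omega)\|_\omega .
\end{equation}
\end{theorem}

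\subsection{The space}
Let $\Gamma$ be the closed upper half of $\mathbb T$. Let $Q$ be the set of polynomials whose coefficients are elements of $c_{00}$ with coordinates in $\mathbb Q+i\mathbb Q$. Fix one coding $\sigma$, and take all $\kappa_j$ consecutive.

For odd $j$ choose $d_j\le j$ and a step function $\omega\mapsto F_{j,\omega}$ from $\Gamma$ to the admissible norms on $\C^{d_j}$. We require that every measurable family of admissible norms on any $\C^d$, indexed by $\Gamma$, be the limit in measure of a subsequence of these step functions. This is possible because the admissible norms on $\C^d$ form a compact metric space.

For $\omega\in\Gamma$, let $K_\omega$ and $Z_\omega$ be given by Section 1 with the norms $F_{j,\omega}$ and with $\pi(h)=h(\omega)$. Write $\|\cdot\|_\omega$ for the norm of $Z_\omega$. The set $\{(\omega,f):f\in K_\omega\}$ is a countable union of compact subsets of the spaces $\Gamma\times\C^n$, since each of the rules $\alpha)$--$\gamma)$ preserves this property. So each set $\{\omega:\|x\|_\omega>\tau\}$ is $\sigma$-compact, and the family is measurable. For $\omega\notin\Gamma$ put $\|\cdot\|_\omega=\|\cdot\|_2$.

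Restrictions to intervals are contractions for all these norms. Hence the norms given by Theorem~\ref{interp} on the spaces $\C^n$ are consistent and admissible. Let $(\X,\|\cdot\|)$ be the resulting completion of $c_{00}$. We say that $\Phi\in H^\infty$ \emph{represents} $x$ if $\Phi(0)=x$, the values of $\Phi$ are supported in $\ran x$, and $\|\Phi(\omega)\|_\omega\le1$ a.e. Every $x\in c_{00}$ with $\|x\|\le1$ can be represented. The same holds for functionals, using the dual norms.

If $\Phi$ and $\Phi'$ represent $x$ and $y$, then \eqref{jensen} and Jensen's inequality give
\[
\Big\|\frac{x\pm y}2\Big\|^4\le2\int_{\mathbb T\setminus\Gamma}\Big\|\frac{\Phi\pm\Phi'}2\Big\|_2^2 .
\]
By the parallelogram law $\|\frac{x+y}2\|^4+\|\frac{x-y}2\|^4\le1$. Thus $\X$ is uniformly convex.

For $\alpha,\beta>0$, let $O(\alpha,\beta)$ be the outer function with modulus $\alpha$ on $\Gamma$, modulus $\beta$ off $\Gamma$, and value $\sqrt{\alpha\beta}$ at 0. It is multiplicative in $(\alpha,\beta)$, and $O(\alpha,\alpha)=\alpha$.

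\begin{lemma}\label{apair}
Let $U$ be a block subspace of $\X$, let $l$ be even, $M\in\N$ and $\eta>0$. There are $\Phi\in H^\infty$ and $h\in Q$, with values supported in a finite interval after $M$, such that $\Phi(0)\in U$ and:
\begin{itemize}
\item[(i)] $\Phi(\omega)$ is $l$-exact in $Z_\omega$ for a.e.\ $\omega\in\Gamma$, and $\|\Phi(\omega)\|_2\le1$ for a.e.\ $\omega\notin\Gamma$;
\item[(ii)] $h(\omega)$ has level $l$ in $K_\omega$ for all $\omega\in\Gamma$ outside a set of measure at most $\eta$;
\item[(iii)] $\int|1-h(\omega)(\Phi(\omega))|\le\eta$ and $\int(\|h(\omega)\|_\omega^*-1)^+\le\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_1<\dots<v_N$ be normalized, with $N\le n_k$ and $k$ even. Represent norming functionals of the $v_i$ supported in their ranges, add the representing functions, and multiply by $O(1/m_k,N^{-1/2})$. The result has dual norm at most one a.e., so $\|\sum v_i\|\ge N^{3/4}m_k^{-1/2}$. Thus Lemma~\ref{james} applies with $\alpha=3/4$.

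Fix $0<\e<1$. Choose recursively $l<j_1<\dots<j_{n_l}$ and $x_1<\dots<x_{n_l}$ in $U$, supported after $M$, with $\|x_k\|>1-\e$ and $m_{j_{k+1}}\ge\max\supp x_k$. We take $x_k$ of the form $N^{-3/4}\sum_{i\le N}v_i$, where $N=n_{j_k}$ and the $v_i$ are successive and of norm at most one. Let $\Phi_k$ be $O(1/N,N^{-1/2})$ times the sum of functions representing the $v_i$. Then $\Phi_k$ represents $x_k$. Nonzero functions in $H^\infty$ are nonzero a.e.\ on $\mathbb T$, so by \eqref{average} the sequence $(\Phi_k(\omega))_k$ is a $(2,l)$-RIS in $Z_\omega$ for a.e.\ $\omega\in\Gamma$.

There are $\tau<1$ and $\Psi_k\in H^\infty$, supported in $E_k=\ran x_k$, with $\|\Psi_k(\omega)\|_\omega^*\le\tau$ a.e.\ and $\Psi_k(0)(x_k)\ge1-\e$. Put
\[
\Phi=O(m_l/n_l,n_l^{-1/2})\sum_k\Phi_k,\qquad\Psi=O(1/m_l,n_l^{-1/2})\sum_k\Psi_k .
\]
Lemma~\ref{exact} gives (i), and $\|\Psi(\omega)\|_\omega^*\le1$ a.e. The analytic function $\varphi=\Psi(\Phi)=n_l^{-1}\sum\Psi_k(\Phi_k)$ satisfies $|\varphi|\le1$ and $\varphi(0)\ge1-\e$. Hence $\int|1-\varphi|^2\le2\e$.

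Using Fej\'er means, choose $h\in Q$ supported in $\bigcup E_k$ with $\int\|h-\Psi\|_1$ as small as we wish. Since $\|\Phi(\omega)\|_\infty\le4$ a.e., (iii) holds if $\e$ and this integral are small enough. For a.e.\ $\omega\in\Gamma$ with $\|h(\omega)-\Psi(\omega)\|_1<(1-\tau)/m_l$, each $m_lE_kh(\omega)$ has dual norm less than one. It then lies in $K_\omega$ by Remarks~\ref{rem}(iv), so $h(\omega)$ has level $l$. Markov's inequality gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Fix $d$ and a block subspace $U$. For odd $j$ with $d_j=d$ and for $\omega\in\Gamma$, let $\lambda_j(\omega)\in[1,d]$ be the least constant such that
\[
\lambda_j(\omega)^{-1}\|\cdot\|_\omega\le\|\cdot\|_{F_{j,\omega}}\le\lambda_j(\omega)\|\cdot\|_\omega\qquad\text{on }\C^d.
\]
We let $j\to\infty$ along a sequence for which $\int_\Gamma(\lambda_j-1)\to0$.

For each such $j\ge3$ apply Lemma~\ref{apair} recursively, with $l=l_i$, $M=\max\{t_{i-1},d\}$ and $\eta=n_j^{-3}$. We obtain $\Phi_i$ and $h_i$ for $i\le n_j$. At each step choose $t_i$ so large that, for a.e.\ $\omega\in\Gamma$, the sequence $(\Phi_i(\omega))$ is dependent on $(h_i,t_i)$ in $Z_\omega$. This is possible because the $\Phi_i$ are bounded.

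By (ii) and (iii) of that lemma there is a set $B\subset\Gamma$ with $|B|\le2n_j^{-2}$ such that, for $\omega\in\Gamma\setminus B$, the sequence $(h_i,t_i)$ is special and
\[
\sum_i|1-h_i(\omega)(\Phi_i(\omega))|\le1 .
\]
Also, the function $R(\omega)=\sum_i(\|h_i(\omega)\|_\omega^*-1)^+$ has integral at most $n_j^{-2}$. For $s\le d$ put
\[
\Phi^{(s)}=O\Big(\frac{dm_j}{n_j},\sqrt{\frac d{n_j}}\Big)\sum_{\kappa_j(i)=s}\Phi_i,\qquad
\Psi^{(s)}=O\Big(\frac1{m_j},\sqrt{\frac d{n_j}}\Big)\sum_{\kappa_j(i)=s}h_i,
\]
and $x^{(s)}=\Phi^{(s)}(0)$. The product of the two outer functions is $d/n_j$. So (iii) and the mean value property give
\begin{equation}\label{biorth}
|\Psi^{(s)}(0)(x^{(s)})-1|\le n_j^{-3}.
\end{equation}
In particular $x^{(1)}<\dots<x^{(d)}$ are nonzero vectors of $U$.

Let $a\in\C^d$ have norm one in $\X$, and let $c\in H^\infty(\C^d)$ represent it. The norm of $\sum c_s\Phi^{(s)}$ at a.e.\ $\omega$ is at most
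\[
1\ \text{ off }\Gamma,\qquad\lambda_j(\omega)+8d/m_j\ \text{ on }\Gamma\setminus B,\qquad4dm_j\ \text{ on }B.
\]
The first bound follows from disjointness of supports, the second from Proposition~\ref{dep}(i), and the third from the triangle inequality. By \eqref{jensen}, $\|\sum a_sx^{(s)}\|\le1+o(1)$.

Next let $b\in H^\infty(\C^d)$ represent a functional with $b(0)(a)=1$, and put $\Psi=\sum b_s\Psi^{(s)}$. Its dual norm at a.e.\ $\omega$ is at most
\[
1+R(\omega)\ \text{ off }\Gamma,\qquad\lambda_j(\omega)\ \text{ on }\Gamma\setminus B,\qquad n_j+R(\omega)\ \text{ on }B.
\]
Here the second bound follows from rule $\gamma)$. Hence $\|\Psi(0)\|^*\le1+o(1)$. Together with \eqref{biorth} this gives $\|\sum a_sx^{(s)}\|\ge1-o(1)$. Both estimates are uniform in $a$, so $\X$ satisfies (1) of Theorem~\ref{A}.

Now take $d=1$. The vector $x^{(1)}$ is a scalar multiple of $\sum\Phi_i(0)$, and its norm tends to one. Replace $\Phi_i$ by $(-1)^i\Phi_i$ in the definition of $\Phi^{(1)}$. By Proposition~\ref{dep}(iii), the new function has norm at most $8/m_j$ on $\Gamma\setminus B$. Its norm is at most $4m_j$ on $B$ and at most 1 off $\Gamma$. By the first inequality in \eqref{jensen}, the norm of its value at 0 tends to zero. Thus no block sequence of $\X$ is unconditional, and $\X$ contains no unconditional basic sequence.

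By Gowers' dichotomy \cite{G2}, a space without unconditional basic sequences has an HI subspace. An HI space is not isomorphic to a proper subspace of itself \cite{GM}, so it has no minimal subspace. The third dichotomy of \cite{FR}, valid for complex scalars as noted there, gives a further subspace which is tight. This subspace is uniformly convex and HI. It is locally minimal because $\X$ is finitely representable in all its subspaces. \qed

\end{document}
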